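\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Ordering Beam Selection Gains by Counting Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a base station that forms $M$ beams with a Butler matrix and
uses the strongest one in a Rician channel. Bai, Ghassemzadeh, Miller,
and Tarokh showed that the resulting gain increases stochastically as
the user moves from the midpoint of two beams to a beam direction, and
that it dominates the antenna selection gain at every location. We
give a short, self-contained proof, including strict monotonicity, for
all $M\ge2$. A count of the zeros of a trigonometric polynomial
replaces all derivative estimates for the beam pattern. The required
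log-concavity of the noncentral chi-square distribution function
follows from one ratio of power series. We also recover the large-$M$
approximations of the same authors from a union bound.
\end{abstract}

\section{Introduction}

An antenna array can be operated with a single RF chain by switching
either among its antennas or among the outputs of a fixed beamforming
network such as the Butler matrix \cite{butler}. The two schemes,
\textit{antenna selection} and \textit{beam selection}, perform
equally in independent Rayleigh fading. A line-of-sight (LOS) path
separates them, since the network gathers its power into a few beams.
How well it does so depends on the angle $\theta$ of the user.

Bai, Ghassemzadeh, Miller, and Tarokh \cite{bai} determined this
dependence. Their main theorem \cite[Th.~2]{bai} says that the
cumulative distribution function (cdf) of the beam selection gain
decreases strictly as $\theta$ goes from zero to the first beam
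direction. Its proof has two parts. The first is that the noncentral
chi-square cdf is strictly log-concave in its noncentrality parameter
\cite[Th.~1]{bai}, which also shows that beam selection dominates
antenna selection. The second, and much the longer, is that the LOS
power in the $k$ strongest beams increases with $\theta$. There the
two strongest beams are treated with the Bernoulli expansion of the
cotangent. The others are grouped in pairs, whose logarithmic
derivatives are bounded by a chain of trigonometric and numerical
inequalities. The Hardy--Littlewood--P\'olya theorem then joins the
two parts.

Log-concavity has been studied independently of this application.
Finner and Roters \cite{finner} and Sun, Baricz, and Zhou \cite{sun}
obtained it from total positivity (see also \cite{yu}), and Segura
\cite{segura} derived an equivalent statement from Riccati equations
and bounds on Bessel ratios. For the second part we know of no proof
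besides that of \cite{bai}. The closest work is that of Gijswijt and
van Neerven \cite{gvn,gvn2}, who show that the midpoint is extremal
for the limiting pattern $\mathrm{sinc}^2$, again by pairing terms.
The same partial sums occur in quantum phase estimation
\cite{chappell,magdon}.

In this paper, we keep the two-part plan of \cite{bai} and remove the
estimates. The total LOS gain of $k$ adjacent beams is a trigonometric
polynomial of degree at most $M-1$, so it has at most $2M-2$ critical
points. Its values in the $M$ beam directions already force that many,
and this determines where it increases. The argument is the same for
all $k$ and $M$. We borrow this way of counting from the classical
proof of the Chebyshev--Markov--Stieltjes inequalities
\cite[Sec.~3.41]{szego}. For log-concavity, we combine a coefficient
ratio observed in \cite{bai} with the quotient rule for power series
of Biernacki and Krzy\.z \cite{bk}, whose one-line proof is included.
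None of the results cited above is assumed.

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:gain}
states the main theorem and its two ingredients, and
Section~\ref{sec:versus} compares the two selection schemes.
Section~\ref{sec:asym} treats large arrays and is not needed for the
earlier results. Section~\ref{sec:concl} concludes, and the deferred
proofs are collected in the Appendix.

\section{The System Model}
\label{sec:model}

We use the model of \cite{bai}. A linear array has $M\ge2$ antennas
with spacing $d$, the wavelength is $\lambda_c$, and
$d/\lambda_c>(M-1)/(2M)$. Put
\[
\beta\triangleq 2\pi\frac{d}{\lambda_c}\sin\theta,\qquad
\nu\triangleq\arcsin\frac{\lambda_c}{2Md}.
\]
As $\theta$ runs from $0$ to the first beam direction $\nu$, the phase
$\beta$ increases strictly from $0$ to $\pi/M$. The channel with
Rician factor $K$ is
\[
\vec h=\sqrt{\frac{K}{K+1}}\,\vec h_L+\sqrt{\frac{1}{K+1}}\,\vec h_N .
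\]
The $n$-th entry of $\vec h_L$ is $e^{j\psi}e^{-j(n-1)\beta}$ for a
fixed phase $\psi$, and the entries of $\vec h_N$ are independent
$\mathcal{CN}(0,1)$ variables. The Butler matrix is the unitary matrix
with rows
\[
\vec b_m^T=\frac1{\sqrt M}\left[e^{j\beta_m},e^{2j\beta_m},\dots,
e^{Mj\beta_m}\right],\qquad
\beta_m\triangleq\frac{(2m-1)\pi}{M},\quad m=1,\dots,M .
\]
We regard the $\beta_m$ as equally spaced points of the circle
$\mathbb R/2\pi\mathbb Z$ and call them \textit{nodes}. With
$\Gamma_m\triangleq|\vec b_m^T\vec h|^2$, the beam and antenna
selection gains are
\[
\Gamma_{(M)}\triangleq\max_m\Gamma_m,\qquad
H_{(M)}\triangleq\max_m|h_m|^2 .
\]
Their cdfs are denoted by $F_{(M)}(x|\theta)$ and $G_{(M)}(x)$.
Unless stated otherwise, $0<K<\infty$ and logarithms are natural.

\section{Beam Selection Gains in Rician Channels}
\label{sec:gain}

\subsection{Deterministic Beam Pattern}

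The LOS gain of beam $m$ is
\begin{equation}
\gamma_m(\beta)\triangleq|\vec b_m^T\vec h_L|^2
=\frac1M\left|\sum_{n=0}^{M-1}e^{jn(\beta_m-\beta)}\right|^2
=\frac{\cos^2(M\beta/2)}{M\sin^2((\beta_m-\beta)/2)},
\label{eq:pattern}
\end{equation}
where the last form applies for $\beta\ne\beta_m$. We need three
immediate properties.
\begin{itemize}
\item[(A)] Each $\gamma_m$ is a nonnegative trigonometric polynomial
of degree $M-1$, equal to $M$ at $\beta_m$ and to $0$ at the other
nodes. By unitarity, $\sum_m\gamma_m=M$.
\item[(B)] If $\beta$ is not a node, a nearer node has a strictly
larger gain, because the last numerator in (\ref{eq:pattern}) is
positive and independent of $m$.
\item[(C)] Replacing $\beta$ by $-\beta$ or by $\beta+2\pi/M$ permutes
the gains, because these isometries permute the nodes.
\end{itemize}
Only multiples of $\pi/M$ are equidistant from two nodes, so the gains
are distinct for $0<\beta<\pi/M$. The following lemma, proved in the
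Appendix, is the central step.

\begin{lemma}
\label{lem:zeros}
Fix $b\in(0,\pi/M)$ and $1\le k\le M-1$. Let $J$ be the set of indices
of the $k$ largest gains at $b$, and let
$S(\beta)\triangleq\sum_{m\in J}\gamma_m(\beta)$. Then $S'(b)>0$.
\end{lemma}

\subsection{Probabilistic Analysis}

The law of $\vec h_N$ is invariant under unitary maps, including phase
rotations of single coordinates. We may therefore write
\begin{equation}
(K+1)\Gamma_m=\left|\sqrt{K\gamma_m}+Z_m\right|^2
\label{eq:rep}
\end{equation}
with independent $\mathcal{CN}(0,1)$ variables $Z_m$. The noncentral
chi-square cdf with two degrees of freedom and noncentrality $2s$ is
the Poisson mixture
\begin{equation}
F_{\chi'^2}(2t|2,2s)=e^{-s}\sum_{i\ge0}\alpha_i\frac{s^i}{i!},
\qquad \alpha_i\triangleq e^{-t}\sum_{l>i}\frac{t^l}{l!}.
\label{eq:mixture}
\end{equation}
Setting $Q_\gamma(x)\triangleq F_{\chi'^2}(2(K+1)x|2,2K\gamma)$, we
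get from independence
\begin{equation}
F_{(M)}(x|\theta)=\prod_{m=1}^M Q_{\gamma_m(\beta)}(x),\qquad
G_{(M)}(x)=Q_1(x)^M .
\label{eq:product}
\end{equation}
The next two statements are Theorems~1 and~2 of \cite{bai}. Both
proofs are in the Appendix.

\begin{theorem}
\label{th:concave}
For every $x>0$, the function
$\delta\mapsto\log F_{\chi'^2}(x|2,\delta)$ is strictly decreasing and
strictly concave on $[0,\infty)$.
\end{theorem}

\begin{theorem}
\label{th:main}
For every $M\ge2$, $0<K<\infty$, and $x>0$, the function
$\theta\mapsto F_{(M)}(x|\theta)$ is strictly decreasing on $[0,\nu]$.
Thus $\Gamma_{(M)}$ increases stochastically from $\theta=0$ to
$\theta=\nu$.
\end{theorem}

By (C) and (\ref{eq:product}), the cdf is even and $2\pi/M$-periodic
in $\beta$. This extends the ordering to all angles, as in
\cite[Cor.~3]{bai}.

\begin{corollary}
\label{cor:all}
For $x>0$ and arbitrary $\theta$, the value $F_{(M)}(x|\theta)$ is a
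strictly decreasing function of the distance from $\beta$ to
$(2\pi/M)\mathbb Z$. In particular,
\[
F_{(M)}(x|\nu)\le F_{(M)}(x|\theta)\le F_{(M)}(x|0).
\]
\end{corollary}

\section{Beam Selection Versus Antenna Selection}
\label{sec:versus}

The comparison of the two schemes follows from
Theorem~\ref{th:concave} by the argument of \cite{bai}, which we
include for completeness.

\begin{lemma}
\label{lem:versus}
For all $\theta$ and $x>0$, we have $F_{(M)}(x|\theta)\le G_{(M)}(x)$.
That is, $\Gamma_{(M)}$ stochastically dominates $H_{(M)}$.
\end{lemma}

\begin{IEEEproof}
The function $f(\gamma)=\log Q_\gamma(x)$ is concave, and the
$\gamma_m$ have average $1$ by (A). Hence
$\sum_m f(\gamma_m)\le Mf(1)$, which is the claim by
(\ref{eq:product}).
\end{IEEEproof}

The stochastic orderings also hold at the two extreme values of $K$,
where the cdf cannot be strictly monotone in $\theta$. For $K=0$, both
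selection gains have the cdf $(1-e^{-x})^M$ at every angle. For
$K=\infty$, we have $\Gamma_{(M)}=\max_m\gamma_m\ge1=H_{(M)}$, and
this maximum increases for $\theta\in[0,\nu]$ by
Lemma~\ref{lem:zeros} with $k=1$.

\section{Asymptotic Selection Gains}
\label{sec:asym}

Corollary~\ref{cor:all} singles out two angles. At each of them, let
$a$ be the largest LOS gain and $q$ the number of beams attaining it.
We call these the \textit{leading} beams. By (\ref{eq:pattern}),
\[
(a,q)=(M,1)\ \text{ at }\theta=\nu,\qquad
(a,q)=\left(\frac1{M\sin^2(\pi/(2M))},\,2\right)\ \text{ at }\theta=0 .
\]
In both cases $4M/\pi^2\le a\le M$. Let $X$ be the largest $\Gamma_m$
among the leading beams, so that $X$ has the cdf $Q_a^q$. In the
Appendix we show that $\Gamma_{(M)}=X$ outside an event of
exponentially small probability. This gives Theorems~4 and~5 and
Lemma~2 of \cite{bai} together.

\begin{theorem}
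\label{th:asym}
Fix $0<K<\infty$, let $\theta$ be $0$ or $\nu$, and put
$\mu\triangleq(Ka+1)/(K+1)$. As $M\to\infty$:
\begin{itemize}
\item[(i)] $\mathbb E[g(\Gamma_{(M)})]-\mathbb E[g(X)]\to0$ for every
Lipschitz function $g$ on $[0,\infty)$;
\item[(ii)] $\mathbb E[\log_2(1+\rho\Gamma_{(M)})]
-\log_2(1+\rho\mu)\to0$ for every $\rho>0$;
\item[(iii)] $F_{(M)}^{-1}(p|\theta)-Q_a^{-1}(p^{1/q})\to0$ for every
$p\in[0,1)$.
\end{itemize}
\end{theorem}

Since $\mu\le\mathbb E[X]\le2\mu$, Corollary~\ref{cor:all} now shows
that the mean gain is of order $M$ and the ergodic capacity is of
order $\log M$, uniformly in the angle.

\section{Conclusion}
\label{sec:concl}

We reproved the angular monotonicity of the beam selection gain and
its dominance over the antenna selection gain. The proof used only the
degree of the beam pattern, its values at the nodes, conservation of
power, the ordering of beams by distance, and symmetry. No derivative
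of the pattern had to be computed or estimated.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:zeros}]
By (B), the nodes indexed by $J$ are the $k$ nearest to $b$. They are
therefore consecutive on the circle and include $\beta_1=\pi/M$. By
(A), we have $0\le S\le M$ everywhere, with $S=M$ at these $k$ nodes
and $S=0$ at the others. Thus $S'$ vanishes at all $M$ nodes. The
nodes cut the circle into $M$ open arcs, and on
$(k-1)+(M-k-1)=M-2$ of them $S$ has equal values at the two ends.
Rolle's theorem gives a further zero of $S'$ in each such arc, for a
total of $2M-2$.

On the other hand, $e^{j(M-1)\beta}S'(\beta)$ is a nonzero polynomial
in $e^{j\beta}$ of degree at most $2M-2$. So we have found all zeros
of $S'$, and all are simple. In particular, $S'$ has at most one zero
in the arc $I=(-\pi/M,\pi/M)$, and it changes sign at such a zero.

By (C), $S(-b)$ is a sum of $k$ of the gains at $b$, whereas $S(b)$ is
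the sum of the $k$ largest. Hence
\[
S(-b)\le S(b)\le M=S(\pi/M),
\]
and the mean value theorem gives a point of $I$ on each side of $b$ at
which $S'\ge0$. If $S'(b)<0$, then $S'$ has two zeros in $I$. If
$S'(b)=0$, then $S'$ is negative throughout one side of $b$ in $I$.
Both are impossible, so $S'(b)>0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:concave}]
Fix $t=x/2$ and denote the cdf in (\ref{eq:mixture}) by $P(s)$, where
$s=\delta/2$. Termwise differentiation gives
\[
-P'(s)=e^{-s}\sum_{i\ge0}w_is^i,\qquad
w_i\triangleq\frac{\alpha_i-\alpha_{i+1}}{i!}>0 .
\]
Consequently
\[
R(s)\triangleq\frac{P(s)}{-P'(s)}
=\frac{\sum_i r_iw_is^i}{\sum_i w_is^i},\qquad
r_i\triangleq\frac{\alpha_i}{\alpha_i-\alpha_{i+1}}
=1+\frac{t}{i+2}+\frac{t^2}{(i+2)(i+3)}+\cdots .
\]
The sequence $r_i$ is strictly decreasing. Both power series in $s$
are entire, so we may differentiate the quotient and combine the terms
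$(i,l)$ and $(l,i)$. For $s>0$ this gives
\[
R'(s)=\frac{\sum_{i<l}(l-i)(r_l-r_i)\,w_iw_l\,s^{i+l-1}}
{\left(\sum_iw_is^i\right)^2}<0 .
\]
Thus $(\log P)'=-1/R$ is negative and strictly decreasing on
$[0,\infty)$.\footnote{This also bypasses a slip in \cite{bai}, where
the coefficient of $s^i/i!$ in $e^{2s}(PP''-P'^2)$ is given as
$\alpha_0\alpha_{i+2}-\alpha_1\alpha_{i+1}$. For $i=2$ it is in fact
$\alpha_0\alpha_4-\alpha_2^2$.}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Let $f(\gamma)=\log Q_\gamma(x)$ and fix $b\in(0,\pi/M)$. List the
beams as $m_1,\dots,m_M$ in decreasing order of LOS gain at $b$, and
put
\[
c_k\triangleq f'(\gamma_{m_k}(b)),\qquad
S_k\triangleq\gamma_{m_1}+\dots+\gamma_{m_k}.
\]
Theorem~\ref{th:concave} gives $c_1<\dots<c_M$.
Lemma~\ref{lem:zeros} gives $S_k'(b)>0$ for $k<M$, and $S_M'=0$ by
(A). From (\ref{eq:product}) and summation by parts,
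\[
\left.\frac{d}{d\beta}\log F_{(M)}\right|_{\beta=b}
=\sum_{k=1}^{M}c_k\,\gamma_{m_k}'(b)
=\sum_{k=1}^{M-1}(c_k-c_{k+1})\,S_k'(b)<0 .
\]
By continuity, $F_{(M)}$ is strictly decreasing for
$\beta\in[0,\pi/M]$, that is, for $\theta\in[0,\nu]$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:asym}]
Let $M\ge3$ and $A\triangleq\sqrt{Ka}$, which is of order $\sqrt M$.
Every nonleading beam has $\gamma_m\le a/4$. Indeed, $\gamma_m=0$ at
$\theta=\nu$. At $\theta=0$, formula (\ref{eq:pattern}) with
$y=\pi/(2M)\le\pi/6$ gives
\[
\frac{\gamma_m}{a}\le\frac{\sin^2y}{\sin^23y}
=\frac1{(3-4\sin^2y)^2}\le\frac14 .
\]
If all $|Z_m|\le A/4$, the modulus in (\ref{eq:rep}) is therefore at
least $3A/4$ for the leading beams and at most $3A/4$ for the others.
Since $\Pr\{|Z_m|>u\}=e^{-u^2}$, the union bound yields
\begin{equation}
\Pr\{\Gamma_{(M)}\ne X\}\le Me^{-A^2/16}
\le Me^{-KM/(4\pi^2)}\triangleq\varepsilon_M .
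\label{eq:union}
\end{equation}

(i) We have $0\le X\le\Gamma_{(M)}\le\|\vec h\|^2$ and
$\mathbb E\|\vec h\|^4\le M^2\,\mathbb E|h_1|^4=O(M^2)$. By
(\ref{eq:union}) and the Cauchy--Schwarz inequality,
$\mathbb E|\Gamma_{(M)}-X|=O(M\sqrt{\varepsilon_M})\to0$, which
proves (i).

(ii) The function $g(y)=\log_2(1+\rho y)$ is Lipschitz, increasing,
and concave, with $g(0)=0$. Comparing slopes of chords gives
$|g(y)-g(\mu)|\le|y-\mu|\,g(\mu)/\mu$ for all $y\ge0$. Each leading
$\Gamma_m$ has mean $\mu$ and variance $(2Ka+1)/(K+1)^2$, so
$\mathbb E|X-\mu|=O(\sqrt M)$. Hence
$\mathbb E|g(X)-g(\mu)|=O(M^{-1/2}\log M)$, and (ii) follows from (i).

(iii) For $p=0$ both inverses are zero. Otherwise fix $\eta>0$, and
put $x_0=Q_a^{-1}(p^{1/q})$ and $\tau=(K+1)x_0$. Let $Z=U+jV$ be
$\mathcal{CN}(0,1)$. The number $\sqrt\tau$ is the $p^{1/q}$-quantile
of $|A+Z|$, and $|A+Z|$ differs from $A$ by at most $|Z|$. Therefore
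$\sqrt\tau=A+O(1)$. For large $M$, the inequalities
$\tau<|A+Z|^2\le\tau+(K+1)\eta$ hold whenever $|V|\le1$ and
\[
\sqrt{\tau-V^2}-A<U\le\sqrt{\tau+(K+1)\eta-V^2}-A .
\]
This region has area of order $M^{-1/2}$. It lies in a bounded set
independent of $M$, on which the density of $Z$ has a positive lower
bound. Thus $Q_a(x_0+\eta)\ge p^{1/q}+cM^{-1/2}$ for some
$c=c(K,p,\eta)>0$. Using $X\le\Gamma_{(M)}$ and (\ref{eq:union}), we
obtain for large $M$
\[
F_{(M)}(x_0|\theta)\le p
<\left(p^{1/q}+cM^{-1/2}\right)^q-\varepsilon_M
\le F_{(M)}(x_0+\eta|\theta).
\]
So $x_0\le F_{(M)}^{-1}(p|\theta)\le x_0+\eta$. Since $\eta$ was
arbitrary, (iii) follows.
\end{IEEEproof}

\begin{thebibliography}{12}

\bibitem{butler}
J.~Butler and R.~Lowe, ``Beam-forming matrix simplifies design of
electronically scanned antennas,'' \emph{Electronic Design}, vol.~9,
pp.~170--173, 1961.

\bibitem{bai}
D.~Bai, S.~S. Ghassemzadeh, R.~R. Miller, and V.~Tarokh, ``Beam
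selection gain versus antenna selection gain,'' arXiv:0902.0966, 2009.

\bibitem{finner}
H.~Finner and M.~Roters, ``Log-concavity and inequalities for
chi-square, F and beta distributions with applications in multiple
comparisons,'' \emph{Statistica Sinica}, vol.~7, no.~3, 1997.

\bibitem{sun}
Y.~Sun, \'A.~Baricz, and S.~Zhou, ``On the monotonicity,
log-concavity, and tight bounds of the generalized Marcum and Nuttall
$Q$-functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~3, 2010,
arXiv:1003.2760.

\bibitem{yu}
Y.~Yu, ``On log-concavity of the generalized Marcum Q function,''
arXiv:1105.5762, 2011.

\bibitem{segura}
J.~Segura, ``Monotonicity properties and bounds for the chi-square and
gamma distributions,'' arXiv:1406.6106, 2014.

\bibitem{gvn}
D.~Gijswijt and J.~van Neerven, ``On the constant in a transference
inequality for the vector-valued Fourier transform,''
arXiv:1512.03727, 2015.

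\bibitem{gvn2}
D.~Gijswijt and J.~van Neerven, ``The paper `On the constant in a
transference inequality for the vector-valued Fourier transform'
revisited,'' arXiv:2601.15454, 2026.

\bibitem{chappell}
J.~M. Chappell, M.~A. Lohe, L.~von Smekal, A.~Iqbal, and D.~Abbott,
``A precise error bound for quantum phase estimation,''
arXiv:1102.0108, 2011.

\bibitem{magdon}
M.~Magdon-Ismail and K.~Dong, ``Tight success probabilities for
quantum period finding and phase estimation,'' arXiv:2506.20527, 2025.

\bibitem{szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th~ed. Providence, RI:
American Mathematical Society, 1975.

\bibitem{bk}
M.~Biernacki and J.~Krzy\.z, ``On the monotonity of certain
functionals in the theory of analytic functions,'' \emph{Ann. Univ.
Mariae Curie-Sk{\l}odowska Sect.~A}, vol.~9, pp.~135--147, 1955.

\end{thebibliography}

\end{document}
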